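\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\head}[1]{\medskip\noindent{\sc #1}}
\title{On separation of variables for the Kowalewski top\\ and gyrostat in two constant fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Canonical separated variables for the Kowalewski gyrostat in one and in two
constant fields are found among the poles of the Baker--Akhiezer function.
For the top in two fields they are the roots of a cubic equation whose coefficients
are rational in the phase variables, and they reduce the motion to hyperelliptic
quadratures of genus three. For the gyrostat the coefficients involve one square root.
It is proved that in this case no separation with rational coefficients exists.
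\end{abstract}

\noindent\textbf{AMS MSC 37J35, 70E40, 14H70, 14H40}

\bigskip

The poles of the Baker--Akhiezer function usually provide Darboux coordinates for
an integrable system. This observation of H.~Flaschka and D.~McLaughlin~\cite{FM}
grew into the theory of algebro-geometric Poisson brackets of A.~P.~Veselov and
S.~P.~Novikov~\cite{VN} and into E.~K.~Sklyanin's recipe for separation of
variables~\cite{Skl}. When the spectral curve has a symmetry, there are typically
more poles than degrees of freedom. A.~P.~Veselov and A.~V.~Pensko\"\i~\cite{VP}
dealt with this for the Volterra lattice by keeping half of the poles. They
pointed out that the same question was open for the Kowalewski top with the Lax
pair of~\cite{RS,BRS}.

We answer this question for the general system described by that Lax pair, the
Kowalewski gyrostat in two constant fields, which has three degrees of freedom.
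We also determine when the separation can be made single-valued.

The classical separation of S.~Kowalewski~\cite{Kow} applies to the top in one
field. V.~B.~Kuznetsov~\cite{Kuz} separated the gyrostat in one field by means of
the Lax matrix when the area integral is zero, and left the general case as a problem.
For a non-zero area integral, I.~V.~Komarov and A.~V.~Tsiganov~\cite{KT} mapped the
flow to the Clebsch system by a non-canonical transformation, and V.~G.~Marikhin
and V.~V.~Sokolov~\cite{MS} wrote the action as a sum over three points of a curve
tied by one constraint. Yu.~N.~Fedorov, L.~C.~Garc\'{\i}a-Naranjo and
J.~C.~Naranjo~\cite{FGN}, building on~\cite{HvM}, derived Kowalewski's curve, though
not the variables, from the spectral curve. In two general fields the variables
have been separated on invariant submanifolds of lower dimension (see~\cite{KS}).
To our knowledge, no canonical separation was known for the whole system in two
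fields, or for the gyrostat in one field with a non-zero area integral.

The idea is the following. The symmetry of the Kowalewski curve, unlike that of the
Volterra curve, reverses the sign of the natural 2-form. Hence two poles exchanged by
it contribute nothing to the symplectic structure. We normalize the
Baker--Akhiezer function so that all superfluous moving poles come in such pairs.

We begin with the system itself (see~\cite{BRS}). The phase variables are
$l,g,h\in\C^3$, the non-zero brackets are
$$
\{l_i,l_j\}=\varepsilon_{ijk}l_k,\qquad \{l_i,g_j\}=\varepsilon_{ijk}g_k,\qquad
\{l_i,h_j\}=\varepsilon_{ijk}h_k,
$$
and the hamiltonian is
$$
H=\tfrac12(l_1^2+l_2^2)+l_3^2+\gamma l_3-g_1-h_2 .
$$
The system is called a top if $\gamma=0$ and a gyrostat if $\gamma\ne0$. The scalar
product $(\,,)$ is bilinear and $e_1,e_2,e_3$ is the standard basis. We work on a
symplectic leaf $(\M,\omega)$ of dimension $2N$ of one of two kinds:
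$$
\begin{array}{lll}
N=3:& g^2=a,\quad h^2=b,\quad (g,h)=0, & ab(a-b)\ne0;\\[1mm]
N=2:& g^2=a,\quad h=0,\quad (l,g)=\ell, & a\ell\ne0,\quad b=0.
\end{array}
$$
For real fields the condition $(g,h)=0$ is no restriction~\cite{KS}. Thus the only real
cases left out are $a=b$, where there is an extra symmetry, and Kuznetsov's case
$h=0$, $\ell=0$. The flow $X_f$ of a function $f$ is $\dot\varphi=\{\varphi,f\}$, and
$\omega(X_f,\cdot)=-df$.

We take the Lax matrix of~\cite{RS,BRS} in the vector representation of $so(5,\C)$.
Put $m=l_3+\gamma$, $\tilde g=\lambda^{-1}g-\lambda e_1$,
$\tilde h=\lambda^{-1}h-\lambda e_2$, and let $\hat l$ be the matrix of
$x\mapsto l\times x$. Then
$$
L(\lambda)=\begin{pmatrix}\hat l&\tilde g&\tilde h\\ -\tilde g^T&0&m\\
-\tilde h^T&-m&0\end{pmatrix}=\lambda^{-1}L_{-1}+L_0+\lambda L_1 .
$$
Denote the eigenvalue by $\nu$ and put
$$
z=\lambda^2,\qquad t=1/z,\qquad s=\nu^2+z,
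$$
$$
w=ml+(g_3,\,h_3,\,-g_1-h_2),\qquad v=\tilde g\times\tilde h+ml=t\,g\times h+w+ze_3 .
$$
The adjugate of $L$ is $\mathbf v\mathbf v^T$, where
$\mathbf v=(v,-(l,\tilde h),(l,\tilde g))$. Therefore $\det(\nu-L)=\nu F$ with
\begin{align}
F&=\nu^4+\nu^2(l^2+m^2+\tilde g^2+\tilde h^2)+v^2+(l,\tilde g)^2+(l,\tilde h)^2
\label{F1}\\
&=(s+at)(s+bt)+I_1s+I_2+I_3t-\gamma^2z,\label{F2}
\end{align}
where
\begin{align*}
I_1&=2H+\gamma^2,\\
I_2&=w^2+2(g\times h)_3-2l_1(l,g)-2l_2(l,h)-a-b,\\
I_3&=2(g\times h,w)+(l,g)^2+(l,h)^2 .
\end{align*}
The integrals are $I=(I_1,\dots,I_N)$; for $N=2$ we have $I_3=\ell^2$.

Let $\Gamma$ be the smooth complete model of the curve $F(z,\nu)=0$. It has the
involution $\sigma(z,\nu)=(z,-\nu)$; let $\pi:\Gamma\to E$ be the quotient map.
Put $F_s=2s+(a+b)t+I_1$, so that $F_\nu=2\nu F_s$. We have $4F=F_s^2-t^2R_1(z)$ and
$F|_{\nu=0}=t^{N-1}R_2(z)$, where
\begin{align*}
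R_1&=4\gamma^2z^3+(I_1^2-4I_2)z^2+(2(a+b)I_1-4I_3)z+(a-b)^2,\\
R_2&=z^{N-3}\bigl(z^4+(I_1-\gamma^2)z^3+(I_2+a+b)z^2+I_3z+ab\bigr).
\end{align*}
Call $I$ regular if $R_1$ and $R_2$ have simple roots and, in the case $\gamma=0$,
also $I_1^2\ne4I_2$. Let $\hat\Gamma$ be the total space of the curves with regular $I$.
Put $(f_1,f_2,f_3)=(s,1,t)$ and
$$
\eta_k=\frac{\partial\nu}{\partial I_k}\frac{dz}z=-\frac{f_k\,dz}{zF_\nu},\qquad
\Omega=d\nu\wedge\frac{dz}z=\sum_{k=1}^NdI_k\wedge\eta_k .
$$

\head{Claim 1.} For $\gamma\ne0$ the curve $E$ is elliptic and $\Gamma$ has genus
$N+1$. The covering $\pi$ is branched at $N+1$ points given by the roots of $R_2$ and
at $N-1$ points over $z=0$. For $\gamma=0$ the curve $E$ is rational and $\Gamma$ has
genus $N$. In both cases $\eta_1,\dots,\eta_N$ is a basis of the $\sigma$-odd
holomorphic differentials. The form $\Omega$ is holomorphic on $\hat\Gamma$,
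satisfies $\sigma^*\Omega=-\Omega$, and restricts to zero on $z=0$ and $z=\infty$.

\head{Proof.} A singular point with $z\ne0,\infty$ has $F_s=0$ or $\nu=0$, and so gives
a multiple root of $R_1$ or $R_2$. The curve $E$ is $(zF_s)^2=R_1(z)$. The points
over $z=0,\infty$ are read off from~(\ref{F2}):
$$
\begin{array}{l|c|l|c}
\text{points}&\text{parameter}&\text{behaviour}&\text{order of }F_\nu\\ \hline
O_g&\lambda&\nu^2\approx-at&\lambda^{-3}\\
O_h\ (N=3)&\lambda&\nu^2\approx-bt&\lambda^{-3}\\
O_\pm\ (N=2)&z&\nu^2\to-\ell^2/a&z^{-1}\\
\infty_\pm\ (\gamma\ne0)&\lambda^{-1}&s^2\approx\gamma^2z&\lambda^2\\
\infty_1,\infty_2\ (\gamma=0)&\lambda^{-1}&s^2+I_1s+I_2\to0&\lambda
\end{array}
$$
The involution exchanges the points labelled $\pm$ and fixes the others. The genus
follows from the Hurwitz formula. By the table the $\eta_k$, $k\le N$, are holomorphic.
They are independent because $s,1,t$ are independent on $E$. The local parameters in the table
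depend on $z$ alone, so the assertions about $\Omega$ follow from its two
expressions. $\Box$

\medskip
Write an eigenvector of $L$ as $\psi=(x,y)$, where $x\in\C^3$, $y\in\C^2$. The change
$\lambda\to-\lambda$ only reverses the sign of $y$, so $x$ defines a map
$\Gamma\to\PP^2$. For $u\in\C^3\setminus0$ we normalize the Baker--Akhiezer function by
$$
(u,x)=1 .
$$
Its divisor of poles $D_u$ is, by definition, the pull-back of the line $(u,x)=0$.

Let $G$ be the upper left $3\times3$ block of the adjugate of $\nu-L$. Then
$G=S+\nu\hat M$, where
$$
S=\nu^2\bigl((\nu^2+m^2+\tilde g^2+\tilde h^2)\mathbf 1+ll^T-\tilde g\tilde g^T
-\tilde h\tilde h^T\bigr)+vv^T,
$$
\begin{equation}
M=A+sl+tB+\gamma ze_3,\label{M}
\end{equation}
$$
A=mw-(l,g)e_1-(l,h)e_2-l_1g-l_2h,\qquad B=m\,g\times h+(l,g)g+(l,h)h .
$$
Indeed, the symmetric part of the adjugate is
$\nu^4+\nu^2(L^2-\frac12\operatorname{tr}L^2)+\mathbf v\mathbf v^T$. The skew part is
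found by differentiating the determinant: $2M$ is the gradient of~(\ref{F1}) with
respect to $l$ at fixed $m$.

\head{Claim 2.} At a general point of $\M$ we have $(M,x)\equiv0$ on $\Gamma$, the vector
$x(O_g)$ is proportional to $g$, and no eigenvector with $z\ne0,\infty$ has $x=0$.
The degree of $x:\Gamma\to\PP^2$ is at most $N+4$ for $\gamma\ne0$ and at most $N+3$
for $\gamma=0$.

\head{Proof.} Since $L$ is skew-symmetric, $G(P)$ is proportional to
$x(P)x(\sigma P)^T$ for $P\in\Gamma$. Hence $M$ is a multiple of
$x(P)\times x(\sigma P)$. The eigenvalue $\sqrt{-a}$ of $L_{-1}$ is simple, with
eigenvector $(g,\sqrt{-a},0)$; this gives $x(O_g)$.

If $x=0$ then $\tilde g\times\tilde h=0$. The first two components of this product are
$t(g\times h)_1+g_3$ and $t(g\times h)_2+h_3$. In general they have no common zero:
for $N=2$ this is clear, and for $N=3$ their resultant is non-zero at
$g\parallel e_3$, $h\parallel e_1$.

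Twice the degree of $x$ is at most the number of poles of $G$. The order of the pole
is at most 4 at $O_g,O_h$ and at most 1 at $O_\pm$. At infinity
$S=s(\nu^2\mathbf 1+ze_3e_3^T)+O(z)$, so the order is at most 3 at $\infty_\pm$ and at
most 2 at $\infty_1,\infty_2$. The total is at most $2N+8$, respectively $2N+6$. $\Box$

\medskip
Now we choose the normalization $u$, together with a divisor $Z$ on $E$ along which $M$
is proportional to $u$.

For $\gamma=0$ the curve $E$ is the conic~(\ref{F2}) in the $(s,t)$-plane. Let $Z$ be its
finite point $(s_0,t_0)$ at which $(M,g)=0$, and let $u=M(Z)$. Explicitly,
\begin{equation}
\begin{gathered}
c=-\frac{(A,g)}{(l,g)},\qquad t_0=\frac{c^2+I_1c+I_2}{(a-b)c+aI_1-I_3},\qquad
s_0=c-at_0,\\
u=A+s_0l+t_0B .
\end{gathered}\label{u0}
\end{equation}

For $\gamma\ne0$ regard $s,t,z$ as independent affine coordinates in $\PP^3$. Let
$\Phi_0=tz-1$ and let $\Phi_1$ be the polynomial~(\ref{F2}). The intersection of these
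two quadrics has no component at infinity. It has arithmetic genus one and is birational
to $E$, so it is $E$. Formula~(\ref{M}) defines a linear projection of $\PP^3$ to $\PP^2$;
let $k$ be its centre, $M(k)=0$. The quadric
\begin{equation}
\Phi_0(k)\Phi_1-\Phi_1(k)\Phi_0=0\label{u1}
\end{equation}
contains two lines through $k$. Take either of them. Let $u$ be its image under $M$, and
let $Z$ be the divisor of degree two which $\Phi_0=0$ cuts out on it. Thus $u$ is found
by solving one quadratic equation.

\head{Claim 3.} These constructions make sense at a general point of $\M$, and the image
of $x$ lies in no line.

\head{Proof.} Fix $g_1=\sqrt a$, $h_2=\sqrt b$ and let $\mathcal T\subset\M$ be the slice
$g=g_1e_1$, $h=h_2e_2$. On $\mathcal T$ the components of $M$ are
$$
l_1(s+m^2+at-2g_1),\qquad l_2(s+m^2+bt-2h_2),
$$
$$
l_3(s+m^2)+m(g_1h_2t-g_1-h_2)+\gamma z .
$$
The first two vanish exactly at $t=2/(g_1+h_2)$, $s=g_1h_2t-m^2$. There $F_s=l^2-m^2$, and
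the third component equals
$$
\frac1t\Bigl(\gamma(tz-1)-(l_3+m)\frac{(g_1-h_2)^2}{(g_1+h_2)^2}\Bigr).
$$
So for $\gamma=0$ the vectors $A,l,B$ are in general independent, and $u\ne0$. Also
$c=2g_1-m^2$ on $\mathcal T$, and the denominator of $t_0$ contains the term $(a-b)l_2^2$.
For $\gamma\ne0$ we see that in general $M$ has rank three, $k$ is finite, $\Phi_0(k)\ne0$ and
$F_s(k)\ne0$. Thus $k$ is a smooth point of~(\ref{u1}) outside $E$. The quadric is irreducible,
since it contains $E$, so its tangent plane at $k$ cuts out two lines, counted with multiplicity.
Finally, if the image of $x$ lay in a line, then $M$ would have constant direction on $E$.
This is impossible, because $M$ has rank three and $E$ spans its ambient space. $\Box$

\head{Definition} (compare with~\cite{VN}). Analytic functions $q_1,\dots,q_N$ on an open subset
of $\M$ are called separating if
$$
\omega=d\sum_{i=1}^NQ_i(q_i,I)\,dq_i
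$$
for some analytic functions $Q_i$. The separation is called rational if the coefficients of
$\prod_i(q-q_i)$ belong to the field $\C(\M)$ of rational functions. It is called quadratic if
they belong to a quadratic extension of this field.

\medskip
Nothing is assumed here about the nature of the $Q_i$, or about a relation to a Lax matrix.
We can now state our result.

\head{Theorem.} a) With the above choice of $u$, at a general point of $\M$
$$
D_u=P_1+\dots+P_N+\pi^*Z\quad(\gamma\ne0),\qquad
D_u=P_1+\dots+P_N+\pi^*Z+O_g\quad(\gamma=0).
$$
The points of $D_u$ with $z\ne0,\infty$ are the solutions of $F=0$, $Su=\nu M\times u$.
The coordinates $(z_i,\nu_i)$ of the points $P_i$ are canonical separated variables:
$$
\{z_i,z_j\}=\{\nu_i,\nu_j\}=0,\qquad\{z_i,\nu_j\}=2z_i\delta_{ij},\qquad F(z_i,\nu_i)=0 .
$$

\noindent b) For $\gamma=0$ this separation is rational. Put $\xi=s+bt$, $\xi_0=s_0+bt_0$,
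$$
U=\xi^2+I_1\xi+I_2,\qquad V=(a-b)\xi+I_3-bI_1,\qquad Y=\nu UV .
$$
Then $t=-U/V$ on $\Gamma$, and $\Gamma$ is the hyperelliptic curve
\begin{equation}
Y^2=UV\,(bU^2+\xi UV+V^2).\label{hyp}
\end{equation}
The values $\xi_i=\xi(P_i)$ are determined by
\begin{equation}
UV^{N-1}(Su,u)=\mathrm{const}\cdot(\xi-\xi_0)^2\prod_{i=1}^N(\xi-\xi_i),\label{B}
\end{equation}
and the flow of $H$ takes the form
\begin{equation}
\sum_{i=1}^N\frac{\xi_iV(\xi_i)\dot\xi_i}{Y_i}=2,\qquad
\sum_{i=1}^N\frac{V(\xi_i)\dot\xi_i}{Y_i}=0,\qquad
\sum_{i=1}^N\frac{U(\xi_i)\dot\xi_i}{Y_i}=0,\label{AJ}
\end{equation}
where the last equation is omitted for $N=2$.

\smallskip
\noindent c) For $\gamma\ne0$ the separation in a) is quadratic, and the system has no
rational separation.

\medskip
Kuznetsov's separation~\cite{Kuz} for $\ell=0$ is rational, so we obtain the following criterion.

\head{Corollary.} The Kowalewski system in one field, $a\ne0$, has a rational separation of
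variables if and only if $\gamma\ell=0$.

\head{Remark.} For $N=2$ the curve~(\ref{hyp}) becomes $(Y/V)^2=U(\xi U+V)$. After the change
$\xi\to-\xi$ this is Kowalewski's curve of genus two (see~\cite{FGN}), and~(\ref{AJ}) has the form of her
quadratures. The curves of genus two attached to the gyrostat in~\cite{KT,FGN} do not contradict c),
since they involve algebraic functions of the integrals. Our variables, like those
of~\cite{Kuz}, need not be real on real motions. By a) the phase variables are algebraic
functions of them; we do not write these functions out.

\medskip
Parts a) and b) rest on three lemmas. Let $K=\C(I_1,\dots,I_N)$ and let $K'$ be the algebraic
closure of $K$ in $\C(\M)$. Consider the involution
$$
\iota(l,g,h)=(Rl,Rg,-Rh),\qquad R=\operatorname{diag}(1,-1,1).
$$
It preserves $\M$ and reverses the sign of $\omega$. It takes $L$ to the conjugate of $-L$ by
$\operatorname{diag}(R,-1,1)$. Hence it preserves $I$, and $D_{Ru}\circ\iota=\sigma D_u$.

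\head{Lemma 1.} The functions $I_1,\dots,I_N$ are independent, $[K':K]$ is a power of two, and
$\iota$ acts trivially on $K'$.

\head{Proof.} Suppose the $I_k$ are independent on an irreducible subvariety of $\M$. Then
restriction embeds $K'$ in the function field of that subvariety. Indeed, after multiplication by a
polynomial in $I$, an element of $K'$ is integral over $\C[I]$, hence regular on the smooth variety $\M$.
If it vanishes on the subvariety, so does the constant term of its minimal equation, and then the element is zero.

On $\mathcal T$ we have
\begin{align*}
I_1&=l_1^2+l_2^2+2ml_3+\gamma^2-2g_1-2h_2,\\
I_2&=m^2(l_1^2+l_2^2)+(ml_3-g_1-h_2)^2-2g_1l_1^2-2h_2l_2^2-(g_1-h_2)^2,\\
I_3&=al_1^2+bl_2^2+2g_1h_2(ml_3-g_1-h_2).
\end{align*}
The first and third equations express $l_1^2,l_2^2$ through $I_1,I_3,l_3$. The second then becomes
$I_2=-l_3^4+\dots$. For $N=2$ the value $l_1=\ell/g_1$ is constant. So the $I_k$ are independent on
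$\mathcal T$, and $[K':K]$ divides $[\C(\mathcal T):K]=2^{N+1}$.

The subvariety $l_2=g_2=0$, $h=h_2e_2$ is fixed pointwise by $\iota$. Let $(l_1,l_3)\to\infty$ on it in
a general direction, with $g$ bounded. The leading terms of $I_1,I_2$ are $l_1^2+2l_3^2$ and
$l_3^2(l_1^2+l_3^2)$. For $N=3$ the vector $g$ is a further free variable, and the leading term
$(l,g)^2+2h_2l_3(g_1l_3-g_3l_1)$ of $I_3$ depends on it. So the $I_k$ are independent on a component of this
subvariety. For $\varphi\in K'$ the difference $\varphi-\iota^*\varphi\in K'$ vanishes there, and hence
is zero. $\Box$

\medskip
The next lemma is the usual residue computation of the motion of the poles (compare with~\cite{Gr}).

\head{Lemma 2.} Let a general point of $\M$ move by the flow of $I_j$, and let a general $u$ move
arbitrarily. Then $\sum_{P\in D_u}\eta_k(\dot P)=2\delta_{jk}$.

\head{Proof.} Fix numbers $z_*=\lambda_*^2$ and $\nu_*$, and let $f=F(z_*,\nu_*)$. This is an invariant
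function of $L(\lambda_*)\in so(5)$. Let $C$ be its gradient with respect to the form
$-\frac12\operatorname{tr}$, so that $[C,L(\lambda_*)]=0$. Split $C=C_0+C_1$ into the block-diagonal
and the off-diagonal part. Put
$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\Xi=\operatorname{diag}(\hat e_3,-J);
$$
then $[\Xi,L_1]=0$. Write $f_m$ for the partial derivative of~(\ref{F1}) with respect to $m$.
Hamilton's equations are
\begin{equation}
\dot L_{-1}=[C_0+f_m\Xi,L_{-1}],\qquad
\dot L_0=[C_0+f_m\Xi,L_0]+\lambda_*^{-1}[C_1,L_{-1}].\label{ham}
\end{equation}
The last expression equals $f_m[\Xi,L_0]-\lambda_*[C_1,L_1]$. It is orthogonal to $\Xi$, in agreement
with $\dot m=\dot l_3$. Using the two block components of $[C,L(\lambda_*)]=0$, we rewrite~(\ref{ham}) as
$$
\dot L=[W,L],\qquad W=\frac{z_*C_0+\lambda\lambda_*C_1}{z_*-z}+f_m\Xi .
$$
In particular, the $I_k$ commute.

Now let $P_*=(z_*,\nu_*)$ be a general point of $\Gamma$. First order perturbation of the eigenvalue gives
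$C=F_\nu(P_*)(\mathrm{pr}_+-\mathrm{pr}_-)$, where $\mathrm{pr}_\pm$ are the spectral projectors of
$L(\lambda_*)$ for $\pm\nu_*$. The normalized eigenvector satisfies $\dot\psi=W\psi-\rho\psi$. The scalar
$\rho$ is even in $\lambda$, so it is a meromorphic function on $\Gamma$.

Locally write $\psi=\tilde\psi/\chi$, where $\tilde\psi$ is holomorphic and non-zero and
$\chi=(u,\tilde x)$. Wherever $W$ is regular, $\rho-\dot\chi/\chi$ is regular. For general $u$ the divisor $D_u$ is
simple and avoids $z=0,\infty$. Zeros of $\chi$ over $z=0,\infty$ do not move and $W$ is bounded there,
so $\rho$ is regular at these points. By Claim~2 the other zeros of $\chi$ are the points $P\in D_u$, and
the residue of $\rho\eta_k$ at $P$ is $-\eta_k(\dot P)$.

Over $z=z_*$ the function $\rho$ has poles only at $P_*$ and $\sigma P_*$, with principal parts
$\pm z_*F_\nu(P_*)/(z_*-z)$. Each gives the residue $f_k(P_*)$. Hence
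$\sum_P\eta_k(\dot P)=2f_k(P_*)$ for the flow of $f=\sum_jf_j(P_*)I_j+\mathrm{const}$, whatever $\dot u$ is.
The vectors $(f_j(P_*))$ span $\C^N$, and the lemma follows by linearity. $\Box$

\medskip
For a holomorphic family $D=\sum P_i$ of effective divisors on the fibres of $\hat\Gamma$, put
$\Omega_D=\sum P_i^*\Omega$. This form stays holomorphic when points collide: if $\Omega$ is expanded in a
local parameter, the sum involves only the power sums of its values and their differentials. The form $\Omega_D$
is closed, additive in $D$, and compatible with restriction of the family. By Claim~1,
\begin{equation}
\Omega_{\sigma D}=-\Omega_D,\qquad\Omega_{\pi^*Z}=0,\qquad\Omega_{O_g}=0 .\label{cancel}
\end{equation}
The following formula is of the type proved for matrices without symmetry in~\cite{AHH,KP}. We need it
for a normalization which depends on the point of the phase space.

\head{Lemma 3.} There is a dense Zariski open set $\M^\circ\subset\M$ such that $\Omega_{D_u}=2\omega$ on
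$\M^\circ\times\PP^2$. Hence the same identity holds when $u$ is any holomorphic function of the point of $\M^\circ$.

\head{Proof.} Choose $\M^\circ$ so that $x$ is a morphism on the whole family of curves over $\M^\circ$ and no
curve is mapped to a line. Then $\Theta=\Omega_{D_u}-2\omega$ is a closed regular form on $\M^\circ\times\PP^2$.
By Lemma~2 the contraction of $\Omega_{D_u}$ with $X_{I_j}$ is $-2dI_j$, and its contraction with a vector
tangent to $\PP^2$ is zero. These vectors span the common kernel of the $dI_k$ at a general point. So
$\Theta=\sum_{j<k}\beta_{jk}\,dI_j\wedge dI_k$ with rational $\beta_{jk}$. Since $\Theta$ is closed, the
$\beta_{jk}$ are locally functions of $I$, that is, $\beta_{jk}\in K'$. The involution $\iota\times R$
reverses the sign of $\Theta$, so $\iota^*\beta_{jk}=-\beta_{jk}$. By Lemma~1, $\beta_{jk}=0$. $\Box$

\head{Proof of parts} a) {\sc and} b). Locally, represent $x$ and $M$ by non-vanishing holomorphic vectors.
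Modulo the ideal of $Z$, the vector $M$ is an invertible multiple of $u$. Since $(M,x)\equiv0$, we get
$D_u\ge\pi^*Z$. For $\gamma=0$ we also have $(u,g)=0$ and $Z\ne\pi(O_g)$, so $D_u\ge\pi^*Z+O_g$.
By Claim~2 the remaining part $D'$ of $D_u$ has degree at most $N$ in both cases.
Lemma~3 and~(\ref{cancel}) give $2\omega=\Omega_{D'}$.

The form $\omega$ has rank $2N$. Each point of $D'$ contributes a form of rank at most two, and a point which stays over
$z=0,\infty$ contributes zero. Hence $D'$ consists of exactly $N$ distinct points with $z\ne0,\infty$, and
\begin{equation}
\omega=\sum_{i=1}^Nd\nu_i\wedge\frac{dz_i}{2z_i}.\label{darboux}
\end{equation}
In particular, the bound in Claim~2 is attained. So $G$ has no zeros, and its poles have exactly the orders
listed in the proof of that claim. Therefore $(u,x)=0$ is equivalent to $G^Tu=Su-\nu M\times u=0$. This proves a).

For $\gamma=0$ we have $F=U+tV$, and $\nu^2=\xi-bt-1/t$ gives~(\ref{hyp}). The points $\pi(O_g)$,
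$\pi(O_h)$ (or $\pi(O_\pm)$) and $\pi(\infty_j)$ are given by $\xi=\infty$, $V=0$ and $U=0$ respectively.
The divisor of $(Su,u)=(Gu,u)$ is $D_u+\sigma D_u$ minus the polar divisor of $G$. Hence
$UV^{N-1}(Su,u)$ is a polynomial in $\xi$ whose divisor, as a binary form of degree $N+3$, is
$\pi_*D_u=2Z+\infty+\sum\pi(P_i)$. This is~(\ref{B}). The separation is rational because~(\ref{u0}) is.
Finally, contracting~(\ref{darboux}) with $X_H$ gives $\sum_i\eta_k(\dot P_i)=\delta_{1k}$. Here
$\eta_k=f_kV\,d\xi/(2Y)$ and $(f_1V,f_2V,f_3V)=(\xi V+bU,\,V,\,-U)$, which yields~(\ref{AJ}). $\Box$

\medskip
For part c) we need two more lemmas; in both of them $\gamma\ne0$. We shall see that a rational separation
would make the Liouville tori isogenous, over the field $K'$, to principally polarized varieties, and that
monodromy forbids this. An obstruction to principal polarizations in an isogeny class, coming
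from the Galois action on torsion points, was used by E.~W.~Howe~\cite{Howe}.

Let $\mathcal P$ be the Prym variety of $\pi$. Let $X$ be a smooth projective model of an irreducible component of a
general level set of $I$, and let $\tau_1,\dots,\tau_N$ be the times of the flows of $I_1,\dots,I_N$.

\head{Lemma 4.} The forms $d\tau_k$ are a basis of the holomorphic 1-forms on $X$. The map
$\alpha:X\to\mathcal P$ given by the class of $D_u-\sigma D_u$ induces an isomorphism of the first rational homology groups.

\head{Proof.} We first recall why the phase variables are meromorphic in $\tau\in\C^N$; this is the factorization
method of~\cite{RS2}. Write $F=\nu^4+c_2\nu^2+c_4$. Up to Casimir functions, $I_1,I_2,I_3$ are the constant
terms in $\lambda$ of the invariant functions $c_2,c_4,\lambda^2c_4$. Let $\nabla_j(\lambda)$ be the gradients of these
functions at the initial matrix $L(\lambda)$. Consider the Birkhoff factorization
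$$
\exp\sum_j\tau_j\nabla_j(\lambda)=\Psi_\infty^{-1}\Psi_0,\qquad\Psi_\infty(\infty)=\mathbf 1,
$$
where $\Psi_0$ is holomorphic and invertible for $\lambda\ne\infty$, and $\Psi_\infty$ for $\lambda\ne0$.
The corresponding Toeplitz operator is Fredholm, entire in $\tau$ and invertible at $\tau=0$. By the analytic
Fredholm theorem the factors are meromorphic in $\tau$. By uniqueness they are orthogonal and have the same
symmetry under $\lambda\to-\lambda$ as $L$.

The logarithmic derivative $(\partial_{\tau_j}\Psi_0)\Psi_0^{-1}$ is the polynomial part of the $j$-th gradient taken at
$\Psi_0L\Psi_0^{-1}=\Psi_\infty L\Psi_\infty^{-1}$. So this matrix satisfies Hamilton's equations~(\ref{ham}) for $I_j$
without the terms containing $\Xi$. Moreover, the lower block of $\Psi_0(0)$ is $e^{\theta J}$, where
$\partial\theta/\partial\tau_j=\partial I_j/\partial m$. Conjugation by $e^{\theta\Xi}$ restores the missing
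terms. The entries of $e^{\theta\Xi}$ are meromorphic because those of $e^{\theta J}$ are.

Thus the flows define a meromorphic map $\varphi:\C^N\to X$ of maximal rank. The class of $D_u$ does not depend
on $u$, and by Lemma~2 the composition $\alpha\circ\varphi$ is a universal covering of $\mathcal P$. In particular
$\alpha$ has finite degree and the $d\tau_k$ are holomorphic on $X$. The translates of $\varphi$ by the periods of
$\alpha\circ\varphi$ are lifts of one and the same map, so only finitely many of them are distinct. Hence $\varphi$
descends to an abelian variety isogenous to $\mathcal P$. This variety dominates $X$, so $X$ has at most $N$ independent
holomorphic 1-forms. Both assertions follow. $\Box$

\medskip
Let $\Delta_1,\Delta_2\subset\C^N$ be the discriminant hypersurfaces of $R_1,R_2$. The group
$\Pi=\pi_1(\C^N\setminus(\Delta_1\cup\Delta_2))$ acts on the lattice
$\Lambda=H_1(\mathcal P,\Z)\subset H_1(\Gamma,\Z)$ and preserves the intersection form $\langle\,,\rangle$.
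We use two classical facts.

(i) For a double covering of an elliptic curve $E$ with $2N$ branch points, the form on $\Lambda$ has type
$(1,\dots,1,2)$. Its radical in $\Lambda/2\Lambda$ is naturally $H_1(E,\Z/2)$. The quotient by the radical is naturally
the space of even subsets of the set of branch points, modulo complement~\cite{Mum}.

(ii) The intersection graph of a distinguished basis of vanishing cycles of an isolated singularity is connected
(Gabrielov, Lazzeri; see~\cite[\S3]{AGV}).

\head{Lemma 5.} Let $\Pi'\subset\Pi$ be a subgroup whose index is a power of two. Then $\Lambda\otimes\Q$
contains no $\Pi'$-invariant lattice of full rank with a $\Pi'$-invariant unimodular alternating form.

\head{Proof.} {\it Step 1: permutations of the roots.}
The extreme coefficients of each $R_i$ are non-zero constants. The other coefficients are part of a polynomial
coordinate system on $\C^N$. The variety of ordered roots with a given non-zero product is irreducible, so $\Pi$
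permutes the roots of each $R_i$ by the full symmetric group.

Each $\Delta_i$ is irreducible, since a prescribed double root imposes two independent linear conditions on these
coefficients. At a general point of $\Delta_i$ the differential of the discriminant is proportional to evaluation at the
double root, and so is non-zero. Hence both discriminants are irreducible polynomials in $I$. They are not proportional:
for $N=3$ their degrees in $I_2$ are 3 and 4, and for $N=2$ their total degrees are 5 and 4.

Thus $\Pi$ is generated by two conjugacy classes, the meridians of $\Delta_1$ and of $\Delta_2$. A meridian of one
hypersurface fixes the roots of the other polynomial. Therefore $\Pi$ maps onto the product of the two symmetric groups.
The image of $\Pi'$ contains a Sylow 3-subgroup of this product. So there are $\theta_1,\theta_2\in\Pi'$ such that
$\theta_i$ acts as a 3-cycle on the roots of $R_i$ and fixes the roots of the other polynomial.

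{\it Step 2: vanishing cycles.}
Over a general point of $\Delta_2$ the curve has one node, which lies on $\nu=0$; its vanishing cycle $\delta$ satisfies
$\sigma\delta=-\delta$. Over a general point of $\Delta_1$ it has two nodes, with vanishing cycles $\delta'$ and
$\sigma\delta'$; here we put $\delta=\delta'-\sigma\delta'$. Nothing degenerates over $z=0,\infty$. By the
Picard--Lefschetz formula, a meridian acts on $\Lambda\otimes\Q$ by
$$
T_\delta:\ \zeta\mapsto\zeta+\kappa\langle\zeta,\delta\rangle\delta,\qquad\kappa\ne0 .
$$
Up to sign, the classes $\delta$ form two $\Pi$-orbits. Join two classes by an edge if their intersection number is
not zero. We claim that this graph is connected.

At $\nu=0$ the equations $F=F_s=F_z=0$ have a solution. Indeed, $F_s=0$ and $F=0$ determine $I_1$ and $I_2$, and the
remaining equation becomes
$$
\gamma^2z^2+(a+b)z+I_3+2ab/z=0,
$$
which has a non-zero root. We obtain a singular point of the curve $F=0$. It is isolated, since singular points
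lie over roots of $R_1R_2$. Move $I_1$ (and $I_3$, if $N=3$) to nearby general values. The coefficient $I_2$ is an additive constant
in $F$, and the line along which it varies now meets $\Delta_1\cup\Delta_2$ only at general points. So we get a
morsification of the singularity.

Each of the systems $\nu=F_z=0$ and $F_s=F_z=0$ had an isolated solution at the singular point, so each still has
a solution nearby. Hence critical points of both kinds occur. By (ii), some cycle $\delta$ vanishing on $\nu=0$
meets some cycle $\delta'$ vanishing off this line. Then
$\langle\delta,\delta'-\sigma\delta'\rangle=2\langle\delta,\delta'\rangle\ne0$, which is an edge between the two orbits.

Each $T_\delta$ fixes $\delta$ and all the classes in the other connected components of the graph. So it preserves every
component, and therefore so does $\Pi$. Hence each orbit lies in one component, and the graph is connected.

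{\it Step 3: invariant forms.}
Suppose that $\Lambda'$ is a lattice as in the statement. Write its form as $\langle\phi\,\cdot,\cdot\rangle$, where
$\phi$ is self-adjoint and commutes with $\Pi'$. Then $\phi$ commutes with a power of each $T_\delta$, so each $\delta$ is an
eigenvector of $\phi$. Classes joined by an edge have the same eigenvalue. So $\phi$ is a scalar $r\in\Q^*$ on the
span $\mathcal V$ of the classes $\delta$. Note that $\Pi$ acts trivially on $(\Lambda\otimes\Q)/\mathcal V$.

{\it Step 4: parity.}
Extend scalars to the 2-adic integers $\Z_2$. By (i) and Claim~1, $\theta_1$ acts with order three on the
two-dimensional radical of $\Lambda/2\Lambda$ and trivially on the quotient. The element $\theta_2$ acts trivially on the
radical and with order three on the quotient, where $\theta_2-1$ has rank two. Since $\theta_i^3$ is unipotent
modulo 2, the sequence $\theta_i^{4^n}$ converges to an operator $\epsilon_i$ of order three. It acts on the radical and the quotient as
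$\theta_i$ does, and it preserves both lattices and both forms.

Since 3 is invertible in $\Z_2$, the module $\Lambda_i=(\epsilon_i-1)\Lambda$ is an orthogonal direct summand of
$\Lambda$. It has rank two and lies in $\mathcal V\otimes\Q_2$. Modulo 2, the summand $\Lambda_1$ is the radical, while
$\Lambda_2$ meets the radical trivially. By (i), the intersection number of two basis vectors therefore has 2-adic order 1 for
$\Lambda_1$ and order 0 for $\Lambda_2$.

Each $\Lambda_i$ is free of rank one over $\Z_2[\epsilon]/(\epsilon^2+\epsilon+1)$, a discrete valuation ring with
uniformizer 2. Hence $(\epsilon_i-1)\Lambda'=2^{n_i}\Lambda_i$ for some integer $n_i$. This module is an orthogonal direct summand
of $\Lambda'$, so the form $r\langle\,,\rangle$ is unimodular on it. We obtain
$$
\operatorname{ord}_2r+2n_1+1=0,\qquad\operatorname{ord}_2r+2n_2=0,
$$
which is impossible. $\Box$

\head{Proof of part} c). The vector $u$ and the divisor $Z$ are defined over an extension of $\C(\M)$ of degree at most two.
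Hence so is $P_1+\dots+P_N$.

Suppose that $q_1,\dots,q_N$ is a rational separation, and put $\mathcal B(q)=\prod(q-q_i)$ and
$c_{ik}=\partial Q_i/\partial I_k$. Then $\omega=\sum c_{ik}\,dI_k\wedge dq_i$. So $(I,q)$ are local coordinates, and
$\sum_ic_{ik}\{q_i,I_j\}=\delta_{jk}$. In other words, on a level set
\begin{equation}
d\tau_k=\sum_ic_{ik}\,dq_i .\label{tau}
\end{equation}
By Cramer's rule, $c_{ik}$ is a rational expression in the phase variables and the roots of $\mathcal B$, symmetric in the
roots other than $q_i$. Hence it is the value at $q=q_i$ of a rational function $c_k$ on the covering $\mathcal B(q)=0$ of $\M$.
This covering may be reducible.

On each component of the covering, $c_k$ is functionally dependent on $q$ and $I$. So $(q,c_1,\dots,c_N)$ maps the part of the
covering which lies over $X$ onto an algebraic curve. Let $\Sigma$ be its smooth complete model, with components $\Sigma_j$.
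The $q_i$ are independent on $X$, so we get a dominant rational map from $X$ to a product of symmetric powers
$$
\prod_jS^{d_j}\Sigma_j,\qquad d_j\ge1,\quad\sum_jd_j=N .
$$
It embeds the holomorphic differentials of $\Sigma$ in the holomorphic 1-forms of $X$. By~(\ref{tau}), the form on this product
induced by $c_k\,dq$ has the holomorphic pull-back $d\tau_k$. Taking the trace, we see that it is itself holomorphic, and hence
$c_k\,dq$ is holomorphic on $\Sigma$. By Lemma~4 the embedding is therefore an isomorphism, and
$$
H_1(\Sigma,\Q)\cong H_1(X,\Q)\cong\Lambda\otimes\Q .
$$

These constructions involve no choice other than that of the component $X$. So they form algebraic families over a Zariski open
subset of a variety with function field $K'$. The image $\Pi'$ of its fundamental group in $\Pi$ has index dividing
$[K':K]$, which is a power of two by Lemma~1. The lattice $H_1(\Sigma,\Z)$ with its intersection form is
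$\Pi'$-invariant and unimodular. This contradicts Lemma~5. $\Box$

\medskip
Two examples show how the variables are computed. For the top in two fields take the point $l=(1,1,1)$, $g=2e_1$, $h=e_2$. Here
$a=4$, $b=1$, $I=(-2,-1,-3)$ and
$$
M=(s+4t-3,\ s+t-1,\ s+2t-2),\qquad U=\xi^2-2\xi-1,\qquad V=3\xi-1 .
$$
Formula~(\ref{u0}) gives $s_0=1$, $t_0=1/2$, and $u=e_2$ up to a factor. Then $(Su,u)=(s-z)(s+4t-2)+1$ and
$$
UV^2(Su,u)=-(2\xi-3)^2(\xi^3-7\xi^2-\xi-1).
$$
The double root is the cancelling pair of poles, and the roots of the cubic are the separated coordinates.

For the gyrostat in one field take $\gamma=1$, $l=(1,1,0)$, $g=e_1$. Here
$$
F=(s+1)(s+t)-z,\qquad M=(s+t-1,\ s+1,\ z-1),\qquad k=(-1,2,1).
$$
The lines through $k$ on the quadric~(\ref{u1}) have directions $(1,-1,0)$ and $(1,1,-2)$. The second gives $u=(2,1,-2)$,
and on the curve $(Su,u)=20-9t-19z-s(4t+5z+1)$. Eliminating $s$ from $F=(Su,u)=0$, we find
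$$
(z^2-5z+2)^2(25z^2-6z+5)=0 .
$$
The first factor gives the two cancelling pairs, and the second gives $z_1,z_2$.

\subsection*{Addendum}

The cancellation of poles in pairs works for any involution which reverses the 2-form. The number of ways to arrange it
depends only on the genus $n$ of the quotient curve. Above we had $n=0$ for the top and $n=1$ for the gyrostat.
For related constructions for Hitchin systems see~\cite{HM,BS,DT}.

\head{Proposition.} Let $\hat\Gamma$ be an algebraic family of smooth complete curves $\Gamma$ of genus $N+n$ over a smooth base of
dimension $N$. Let $\sigma$ be a fibrewise involution with fixed points, with quotient $\pi:\Gamma\to E$ of genus $n$, and let
$\Omega$ be a holomorphic 2-form on $\hat\Gamma$ with $\sigma^*\Omega=-\Omega$. Suppose that a symplectic variety $(\M,\omega)$ of
dimension $2N$ parametrizes effective divisors $D$ on these curves, with $\deg D\equiv N\pmod 2$ and $\omega=\Omega_D$.
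Then at a general point of $\M$ there are exactly $2^n$ effective divisors $D'$ of degree $N$ such that $D-D'$ is linearly
equivalent to a pull-back from $E$. For each of them $\omega=\Omega_{D'}$.

\head{Proof.} In large degree the relative symmetric power is a projective bundle over the relative Picard variety, so
holomorphic forms descend to the latter. By additivity, in every degree $\Omega_D$ depends only on the family of linear equivalence classes.
It vanishes on pull-backs from $E$, so $\Omega_{D'}=\Omega_D$.

It also follows that $\omega$ is pulled back from the family of the varieties $\operatorname{Pic}^N\Gamma/\pi^*\operatorname{Jac}E$.
This family has dimension $2N$ and $\omega$ is non-degenerate, so $\M$ dominates it. Hence the number of divisors $D'$ is the degree
of the map $S^N\Gamma\to\operatorname{Pic}^N\Gamma/\pi^*\operatorname{Jac}E$. By Poincar\'e's formula, the image of $S^N\Gamma$ in
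$\operatorname{Pic}^N\Gamma$ has class $\vartheta^n/n!$, where $\vartheta$ is the principal polarization. The map $\pi^*$ is injective, and
$\vartheta$ restricts to twice the principal polarization of $\operatorname{Jac}E$. So the degree is $2^n$. $\Box$

\end{document}
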